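\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Potentials, Occupancy, and Variance for the Hard-Core Model on Irregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the mean and the variance of the size of a hard-core independent set in terms of the degree sequence, at every fugacity. For general graphs both bounds are tight, and the first settles a conjecture of Davies and Kang. For triangle-free graphs we show that a uniformly random independent set attains Shearer's bound in terms of the average degree, as conjectured by Buys, van den Heuvel and Kang. The main tool is a family of degree-free potential functions, resembling the one Guo and Lu introduced for ferromagnetic 2-spin systems.
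\end{abstract}

\maketitle

\section{Introduction}

The hard-core model is a distribution on the independent sets of a finite simple graph $G=(V,E)$. It has one parameter $\lambda>0$, the \emph{fugacity}. An independent set $I$ is drawn with probability $\lambda^{|I|}/Z$, where $Z=\sum_I\lambda^{|I|}$ is the partition function. The case $\lambda=1$ is the uniform distribution. We write $n=|V|$, $d_v$ for the degree of $v$, and $p_v=\Pr(v\in I)$. Throughout,
\[
 \theta:=\frac{\lambda}{1+\lambda},\qquad \ell:=\log(1+\lambda),
\]
and $W$ is the Lambert function, defined by $W(a)e^{W(a)}=a$ for $a\ge0$.

We are interested in the \emph{occupancy} $\E|I|=\sum_vp_v$ and in the variance $\Var|I|$. They are the first two derivatives of $\log Z$ with respect to $\log\lambda$. A lower bound on the occupancy therefore integrates to a lower bound on $Z$, and it also bounds the independence number $\alpha(G)$.

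In terms of the maximum degree $\Delta$, the occupancy is well understood. Every graph satisfies $\E|I|\ge n\lambda/(1+(\Delta+1)\lambda)$; see the survey \cite{DK25}. For triangle-free graphs, Davies, Jenssen, Perkins and Roberts \cite{DJPR18} proved that
\begin{equation}\label{eqn:DJPR}
 \E|I|\ge n\,\theta\,\frac{W(\Delta\ell)}{\Delta\ell}.
\end{equation}
They deduced that a uniformly random independent set has expected size at least $(1-o(1))n\log\Delta/\Delta$, and showed that this is asymptotically tight.

The classical bounds on $\alpha(G)$ need no maximum degree. Caro \cite{Car79} and Wei \cite{Wei81} showed that $\alpha(G)\ge\sum_v1/(d_v+1)$. Shearer \cite{She83} showed that $\alpha(G)\ge(1-o(1))n\log d/d$ for triangle-free graphs of average degree $d$, and later gave a degree-sequence version \cite{She91}. Such bounds are also known for the partition function. Sah, Sawhney, Stoner and Zhao \cite{SSSZ19} proved that
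\begin{equation}\label{eqn:SSSZ}
 \log Z\ge\sum_v\frac{\log(1+(d_v+1)\lambda)}{d_v+1},
\end{equation}
and Lee and Seo \cite{LS26} extended this to non-uniform fugacities. Buys, van den Heuvel and Kang \cite{BHK25} found an asymptotically sharp bound on $\log Z$ for triangle-free graphs of given average degree.

An inequality for $\log Z$ cannot be differentiated, and the occupancy of irregular graphs has resisted these methods. Davies and Kang \cite{DK25} conjectured that
\begin{equation}\label{eqn:DK}
 \E|I|\ge\sum_v\frac{\lambda}{1+(d_v+1)\lambda}
\end{equation}
for every graph and every $\lambda>0$. This would imply both \eqref{eqn:SSSZ} and the Caro--Wei bound. Buys, van den Heuvel and Kang \cite{BHK25} conjectured that the asymptotic occupancy bound for triangle-free graphs remains true with the average degree in place of $\Delta$.

To the best of our knowledge, all previous progress requires $\lambda$ to vanish as $\Delta$ grows. Davies, Sandhu and Tan \cite{DST25} proved \eqref{eqn:DK} for $\lambda=O(\Delta^{-2})$, and a degree-sequence form of \eqref{eqn:DJPR} for $\lambda=O(\Delta^{-4})$. Davies, Sandhu, Seo and Tan \cite{DSST26} reached fugacities of order $1/\Delta$. The study of lower bounds on the variance was begun in \cite{DST25} and continued by Zhang and Xu \cite{ZX26}.

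\subsection{Our Contribution}

We prove both conjectures, with no restriction on the fugacity or the degrees. The method controls every power sum of the marginals.

\begin{theorem}\label{thm:general}
For every graph $G$, every $\lambda>0$ and every real $r\ge1$,
\[
 \sum_vp_v^r\ge\sum_v\left(\frac{\lambda}{1+(d_v+1)\lambda}\right)^r .
\]
Equality holds if and only if $G$ is a disjoint union of cliques. In particular, \eqref{eqn:DK} holds.
\end{theorem}

For triangle-free graphs, \eqref{eqn:DJPR} holds with each vertex charged according to its own degree. We write $e^{-W(a)}$ for $W(a)/a$, which also covers isolated vertices.

\begin{theorem}\label{thm:triangle}
For every triangle-free graph $G$, every $\lambda>0$ and every real $r\ge1$,
\[
 \sum_vp_v^r\ge\sum_v\left(\theta e^{-W(d_v\ell)}\right)^r .
\]
In particular, if $G$ has average degree $d$, then $\E|I|\ge n\theta e^{-W(d\ell)}$.
\end{theorem}

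\begin{corollary}\label{cor:uniform}
Let $I$ be a uniformly random independent set in a triangle-free graph of average degree $d$ and minimum degree $d_{\min}$. Then
\[
 \E|I|\ge(1-o_d(1))\frac{\log d}{d}\,n
 \qquad\text{and}\qquad
 \E|I|\ge(1-o_{d_{\min}}(1))\sum_v\frac{\log d_v}{d_v}.
\]
\end{corollary}

The constant $1$ is best possible, already for regular graphs \cite{DJPR18}. We can also go one derivative beyond the conjectures.

\begin{theorem}\label{thm:variance}
For every graph $G$ and every $\lambda>0$,
\[
 \Var|I|\ge\sum_v\frac{\lambda}{(1+(d_v+1)\lambda)^2},
\]
with equality if and only if $G$ is a disjoint union of cliques. If $G$ is triangle-free, then also
\[
 \Var|I|\ge\frac{\ell}{(1+\lambda)^2}\sum_v\frac{e^{-W(d_v\ell)}}{1+W(d_v\ell)}.
\]
\end{theorem}

Our potentials have a parallel in the work of Guo and Lu \cite{GL18} on ferromagnetic 2-spin systems. To obtain correlation decay on trees of arbitrary shape, they let the degree in the symmetric tree recursion be a real number and eliminate it. All that remains of the degree is the quantity $\log(\lambda/x)$, where $x$ is the output of the recursion. The result is a potential built from $x\log(\lambda/x)$. It is meaningful only on $(0,\lambda]$, but there it works for all degrees at once and needs no symmetrization.

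A similar elimination applies to entropy instead of contraction. It leads to the same expression, in the upper bound
\begin{equation}\label{eqn:upper-intro}
 \log Z\le\sum_v\frac{p_v\log(\lambda/p_v)}{1-p_v/\lambda},
\end{equation}
which holds for every graph and mentions no degrees (Proposition \ref{prop:sandwich}). Together with \eqref{eqn:SSSZ}, it compares the true marginals with the conjectured ones through one concave function. To get more, we cut the potential off at an arbitrary level $\tau$ and prove the comparison at every level. A suitable positive mixture of the levels is then exactly $x^r$. No theorem of \cite{GL18} is needed.

Several other ingredients have precedents. Our thinning argument is a continuous form of the random-order entropy method of Radhakrishnan \cite{Rad97}. Conditioning outside a neighbourhood and applying Jensen's inequality is the basic step of \cite{DJPR18}. Our growth argument resembles greedy fractional colouring \cite{DJKP20}. Mixing over levels imitates the classical theory of majorization \cite{HLP52}.

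Finally, our triangle-free bounds lose a factor when $\lambda$ is large, just as \eqref{eqn:DJPR} does, and they do not improve Shearer's constant for $\alpha(G)$. This and other limitations are discussed in Section \ref{sec:limits}.

\section{Preliminaries}

We write $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. Logarithms are natural, $\mathbb N$ includes $0$, and $e_v$ is the unit vector at $v$.

\subsection{Two Particle Systems}

We treat general and triangle-free graphs together. A configuration is a vector $\sigma\in\mathbb N^V$, where $\sigma_v$ counts the particles at $v$. Let $\Omega$ be the set of allowed configurations. The weight of $\sigma\in\Omega$ is
\[
 w(\sigma)=\prod_v\frac{\kappa^{\sigma_v}}{\sigma_v!},
\]
and $\mu$ is the probability measure proportional to $w$. There are two cases.

\begin{itemize}
\item[(G)] The graph is arbitrary, $\kappa=\lambda$, and $\Omega$ consists of the vectors in $\{0,1\}^V$ with independent support.
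\item[(T)] The graph is triangle-free, $\kappa=\ell$, and $\Omega$ consists of all vectors in $\mathbb N^V$ with independent support.
\end{itemize}

Since $\sum_{j\ge1}\ell^j/j!=\lambda$, in both cases the total weight is $Z$, and the support of $\sigma\sim\mu$ follows the hard-core model with fugacity $\lambda$.

A vertex $v$ is \emph{uncovered} in $\sigma$ if there is no particle on $N(v)$. It is \emph{free} if $\sigma+e_v\in\Omega$. In case (T) the two notions agree. In case (G), a vertex is free when there is no particle on $N[v]$.

The \emph{density} of $v$ under a distribution on $\Omega$ is the mean of $\sigma_v$. Let $z_v$ be its density under $\mu$. If $v$ is free in $\sigma$, then $(\sigma_v+1)w(\sigma+e_v)=\kappa w(\sigma)$. Summing over $\sigma$ gives
\begin{equation}\label{eqn:range}
 z_v=\kappa\,\mu(v\text{ is free})\in(0,\kappa].
\end{equation}
In case (G) we have $z_v=p_v$. In case (T) we have $p_v=\theta\,\mu(v\text{ is uncovered})=(\theta/\ell)z_v$.

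For a distribution $\nu$ on $\Omega$, define its \emph{entropy} by
\[
 \Ent(\nu):=\sum_\sigma\nu(\sigma)\log\frac{w(\sigma)}{\nu(\sigma)}=\log Z-\mathrm{KL}(\nu\,\|\,\mu).
\]
Thus $\Ent(\nu)\le\Ent(\mu)=\log Z$.

\subsection{The Symmetric Recursion}

The conjectured marginals are fixed points of the equation
\begin{equation}\label{eqn:recursion}
 z=\kappa\,q(Dz),
\end{equation}
where $q$ is given in the table below. For each real $D\ge0$ there is a unique solution $z\in(0,\kappa]$. Conversely, each $z\in(0,\kappa]$ solves \eqref{eqn:recursion} for a unique real $D=\delta(z)\ge0$. We call $\delta(z)$ the \emph{effective degree} of $z$. We denote by $y_v$ the solution for $D=D_v$, so that $\delta(y_v)=D_v$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccccc}
\toprule
case & $\kappa$ & $q(a)$ & $\delta(z)$ & $D_v$ & $y_v$\\
\midrule
(G) & $\lambda$ & $1-a$ & $1/z-1/\lambda$ & $d_v+1$ & $\lambda/(1+(d_v+1)\lambda)$\\
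(T) & $\ell$ & $e^{-a}$ & $z^{-1}\log(\ell/z)$ & $d_v$ & $\ell e^{-W(d_v\ell)}$\\
\bottomrule
\end{tabular}
\end{center}

By \eqref{eqn:range}, every true density $z_v$ has an effective degree. It may be very different from $D_v$.

\subsection{The Potential Method}\label{sec:potential}

For $0<s\le z\le\kappa$, let
\[
 g(s,z):=\log\frac{\kappa\,q(s\,\delta(z))}{s}.
\]
This function decreases in $s$ and vanishes at $s=z$. Hence $0\le g(s,z)\le\log(\kappa/s)$.

\begin{definition}
For $\tau\ge0$, the \emph{potential at level $\tau$} is the function on $(0,\kappa]$ given by
\[
 \Phi_\tau(z):=\int_\tau^zg(s,z)\dd s\quad\text{if }z>\tau,
 \qquad \Phi_\tau(z):=0\quad\text{otherwise.}
\]
\end{definition}

For $\tau>0$, let $\mu_\tau$ be the following \emph{thinning} of $\mu$. Draw $\sigma\sim\mu$, and independently keep each particle at $v$ with probability $\min\{1,\tau/z_v\}$. All densities of $\mu_\tau$ are at most $\tau$.

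The next two lemmas estimate the entropy lost in this operation from both sides. The first involves only the marginals, and the second only the degrees. They are proved in Sections \ref{sec:thinning} and \ref{sec:growth}.

\begin{lemma}\label{lem:thinning}
For every $\tau>0$, the measure $\mu_\tau$ has full support on $\Omega$, and
\[
 \log Z-\Ent(\mu_\tau)\le\sum_v\Phi_\tau(z_v).
\]
In case (G), the inequality is strict if there is a vertex $v$ with $z_v>\tau$ such that $N(v)$ is not a clique.
\end{lemma}

\begin{lemma}\label{lem:growth}
Let $\tau>0$. Let $\nu$ be a distribution with full support on $\Omega$, finite entropy, and all densities at most $\tau$. Then
\[
 \log Z-\Ent(\nu)\ge\sum_v\Phi_\tau(y_v).
\]
\end{lemma}

Taking $\nu=\mu_\tau$, we obtain
\begin{equation}\label{eqn:comparison}
 \sum_v\Phi_\tau(z_v)\ge\sum_v\Phi_\tau(y_v)\qquad\text{for every }\tau>0.
\end{equation}
We now mix these inequalities.

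\begin{definition}
A function $F$ on $(0,\kappa]$ is \emph{admissible} if
\[
 F(z)=\int_0^zP(s)\,g(s,z)\dd s
\]
for some continuous, strictly increasing function $P$ on $[0,\kappa]$ with $P(0)=0$.
\end{definition}

\begin{lemma}\label{lem:admissible}
If $F$ is admissible, then $\sum_vF(z_v)\ge\sum_vF(y_v)$. In case (G), the inequality is strict unless $G$ is a disjoint union of cliques.
\end{lemma}

\begin{proof}
Write $P(s)=\int_0^s\mathrm{d}P(\tau)$. Since $g\ge0$, Tonelli's theorem gives $F(z)=\int_0^\kappa\Phi_\tau(z)\dd P(\tau)$. Now integrate \eqref{eqn:comparison} against $\mathrm{d}P$.

If $G$ is not a disjoint union of cliques, then some $N(v)$ is not a clique. In case (G), inequality \eqref{eqn:comparison} is then strict for all $\tau\in(0,z_v)$, and this interval has positive $\mathrm{d}P$-measure.
\end{proof}

\section{Occupancy at All Fugacities}

By Lemma \ref{lem:admissible}, it remains to show that the functions of interest are admissible. We state the two facts we need and derive the theorems. The calculations are in Section \ref{sec:calculations}.

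\subsection{General Graphs}

\begin{lemma}\label{lem:powers-G}
In case (G), the function $z^r$ is admissible for every $r\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Recall that $z_v=p_v$ and $y_v=\lambda/(1+(d_v+1)\lambda)$. Lemmas \ref{lem:admissible} and \ref{lem:powers-G} give the inequality, and show that it is strict unless $G$ is a disjoint union of cliques. In a disjoint union of cliques, $p_v=y_v$ for every $v$.
\end{proof}

\subsection{Triangle-Free Graphs}

In case (T), let $L(z):=\log(\ell/z)$. Note that $L(y_v)=W(d_v\ell)$.

\begin{lemma}\label{lem:powers-T}
In case (T), the function $z^r$ is admissible for every $r\ge1$, and so is $z/(1+L(z))$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
Lemmas \ref{lem:admissible} and \ref{lem:powers-T} give $\sum_vz_v^r\ge\sum_v(\ell e^{-W(d_v\ell)})^r$. Multiplying by $(\theta/\ell)^r$ proves the first claim.

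The derivative of $a\mapsto e^{-W(a)}$ is $-e^{-2W(a)}/(1+W(a))$, which is increasing. So this function is convex, and the second claim follows from the case $r=1$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
The occupancy is nondecreasing in $\lambda$, because its derivative in $\log\lambda$ is a variance. For large $d$ we may therefore apply Theorem \ref{thm:triangle} at $\lambda=1/\log d<1$. Then $\theta/\ell=1-o(1)$ and $\log(1/\ell)=O(\log\log d)$. Since $W(a)\ge\log a-\log\log a$ for $a\ge e$, we get
\[
 \theta e^{-W(D\ell)}=\frac\theta\ell\cdot\frac{W(D\ell)}{D}\ge(1-o(1))\frac{\log D}{D}
\]
uniformly in $D\ge d$. Taking $D=d$ gives the first bound. For the second, choose $\lambda=1/\log d_{\min}$ and take $D=d_v$ for each $v$.
\end{proof}

\subsection{Heuristics behind \texorpdfstring{$\Phi_\tau$}{the Potential}}

Suppose that every vertex has parameter $D$, and raise all densities together from $0$. At density $s$, one expects a vertex to be free with probability about $q(Ds)$. Entropy should then accumulate at rate $\log(\kappa q(Ds)/s)$ per vertex. The rate vanishes at the fixed point $z$ of \eqref{eqn:recursion}, so the predicted value of $n^{-1}\log Z$ is
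\[
 \int_0^z\log\frac{\kappa q(Ds)}{s}\dd s .
\]

In an irregular graph there is no single $D$ to use. As in \cite{GL18}, we remove it by means of the recursion, substituting $D=\delta(z)$. The outcome is $\Phi_0$. Direct integration gives
\begin{equation}\label{eqn:Phi0}
 \Phi_0(z)=\frac{z\log(\lambda/z)}{1-z/\lambda}\ \text{ in case (G)},
 \qquad
 \Phi_0(z)=z+\frac12\,z\log\frac\ell z\ \text{ in case (T)}.
\end{equation}
Both formulas are built on $z\log(\kappa/z)$, the reciprocal of the derivative of the Guo--Lu potential. The prediction turns out to be a rigorous lower bound when evaluated at the true degrees, and a rigorous upper bound when evaluated at the effective degrees.

\begin{proposition}\label{prop:sandwich}
In both cases, $\sum_v\Phi_0(y_v)\le\log Z\le\sum_v\Phi_0(z_v)$.
\end{proposition}

\begin{proof}
Let $\tau\to0$ in Lemmas \ref{lem:thinning} and \ref{lem:growth}, with $\nu=\mu_\tau$. We have $\Phi_\tau\to\Phi_0$ pointwise, and $\Ent(\mu_\tau)\to0$, as noted after \eqref{eqn:explicit} below.
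\end{proof}

In case (G), the lower bound is \eqref{eqn:SSSZ} and the upper bound is \eqref{eqn:upper-intro}. These two alone do not compare $\sum_vz_v$ with $\sum_vy_v$. The reason is that $\Phi_0$ values a unit of density more highly when it is spread over vertices with very small marginals. Starting the integral at $\tau$ discards such vertices. For example, in case (T),
\[
 \Phi_\tau'(z)=\frac12\left(1-\frac{\tau^2}{z^2}\right)\left(1+\log\frac\ell z\right)\qquad(z>\tau).
\]
The functions $\Phi_\tau$ thus play the role that $\max\{z-\tau,0\}$ plays in majorization.

\section{Bounds Beyond the Expectation}

In this section we prove Theorem \ref{thm:variance}. We first bound the variance by a function of the marginals in which no degree appears, and then apply Lemma \ref{lem:admissible}. Let $K_v:=|I\cap N[v]|$.

\begin{lemma}\label{lem:variance}
For every graph and every $\lambda>0$,
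\[
 \Var|I|\ge\sum_v\frac{p_v^2}{p_v+\lambda\Pr(K_v=1)}.
\]
\end{lemma}

\begin{proof}
Let $\chi_v(I)$ be the indicator of $K_v=0$, so that $\lambda\E\chi_v=p_v$. For real coefficients $c_v$, put
\[
 f(I):=\sum_vc_v\bigl(\ind_{v\in I}-\lambda\chi_v(I)\bigr).
\]
The map $I\mapsto I\cup\{v\}$ is a bijection from the sets with $\chi_v=1$ to the sets containing $v$. Hence, for any function $h$,
\begin{equation}\label{eqn:parts}
 \E[fh]=\lambda\sum_vc_v\,\E\bigl[\chi_v(I)\bigl(h(I\cup\{v\})-h(I)\bigr)\bigr].
\end{equation}
Taking $h=1$ and $h=|I|$ gives $\E f=0$ and $\operatorname{Cov}(f,|I|)=\sum_vc_vp_v$.

If $\chi_v(I)=1$, then $f(I\cup\{v\})-f(I)=c_v+\lambda\sum_{u\in N[v]}c_u\chi_u(I)$. Take $h=f$ in \eqref{eqn:parts} and use $2c_uc_v\le c_u^2+c_v^2$. This gives
\begin{align*}
 \E f^2&=\sum_vc_v^2p_v+\lambda^2\sum_v\sum_{u\in N[v]}c_uc_v\,\E[\chi_u\chi_v]\\
 &\le\sum_vc_v^2\Bigl(p_v+\lambda^2\sum_{u\in N[v]}\E[\chi_u\chi_v]\Bigr).
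\end{align*}
For $u\in N[v]$, adding $u$ to the set shows that $\lambda\E[\chi_u\chi_v]=\Pr(I\cap N[v]=\{u\})$. So the last bracket equals $p_v+\lambda\Pr(K_v=1)$.

Finally, $\Var|I|\ge2\operatorname{Cov}(f,|I|)-\E f^2$. Choosing $c_v=p_v/(p_v+\lambda\Pr(K_v=1))$ proves the lemma.
\end{proof}

For triangle-free graphs we use the following observation, both here and in Section \ref{sec:thinning}. In case (T), condition on $\sigma$ outside $N(v)$. Since $N(v)$ is independent, this determines which neighbours of $v$ are uncovered. Let $Y_v$ be their number. Conditionally, these neighbours carry independent Poisson numbers of particles with mean $\ell$, and the other neighbours carry none. In particular, by \eqref{eqn:range},
\begin{equation}\label{eqn:Y}
 \E e^{-\ell Y_v}=z_v/\ell.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
In any graph, $\Pr(K_v=1)\le1-\Pr(K_v=0)=1-p_v/\lambda$. Lemma \ref{lem:variance} then gives
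\[
 \Var|I|\ge\frac1\lambda\sum_vp_v^2 .
\]
Theorem \ref{thm:general} with $r=2$ yields the first bound, which is strict unless $G$ is a disjoint union of cliques. A clique on $D$ vertices has variance $D\lambda/(1+D\lambda)^2$, so such unions give equality.

Now let $G$ be triangle-free, and put $x_v=z_v/\ell=p_v/\theta$. Conditionally on the configuration outside $N(v)$, each of the $Y_v$ uncovered neighbours belongs to $I$ independently with probability $\theta$. As $1-\theta=e^{-\ell}$,
\[
 \Pr(K_v=1)=p_v+\lambda\,\E\bigl[Y_ve^{-\ell Y_v}\bigr]\le p_v+\frac\lambda\ell\,x_v\log\frac1{x_v}.
\]
The inequality is Jensen's, applied to the concave function $x\log(1/x)$ using \eqref{eqn:Y}. Since $\lambda\ge\ell$, it follows that
\[
 p_v+\lambda\Pr(K_v=1)\le\lambda x_v+\frac{\lambda^2}{\ell}x_vL(z_v)\le\frac{\lambda^2}{\ell}x_v\bigl(1+L(z_v)\bigr).
\]
By Lemma \ref{lem:variance}, and then Lemmas \ref{lem:admissible} and \ref{lem:powers-T},
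\[
 \Var|I|\ge\frac1{(1+\lambda)^2}\sum_v\frac{z_v}{1+L(z_v)}
 \ge\frac1{(1+\lambda)^2}\sum_v\frac{y_v}{1+L(y_v)}.
\]
This is the second bound.
\end{proof}

\section{Limitations of Degree-Sequence Bounds}\label{sec:limits}

The star with $b$ leaves shows why a global argument is needed, and where Theorem \ref{thm:general} stops.

First, there is no vertex-by-vertex version of \eqref{eqn:DK}. The centre of the star has marginal $\lambda/(\lambda+(1+\lambda)^b)$. For large $b$, this is exponentially smaller than its term in the sum.

Second, the usual local inequalities do not suffice. The bound in terms of $\Delta$ follows by summing $p_v/\lambda+\sum_{u\in N[v]}p_u\ge1$ over $v$. On the star, all these inequalities are satisfied by the value $\theta$ at the centre and $\theta(1-\theta)$ at each leaf. When $b>(1+\theta)/\theta^2$, the total of these values is less than $b\theta/(1+\theta)$, which is the contribution of the leaves alone to the right side of \eqref{eqn:DK}. Our proof excludes such spurious solutions because it uses the fact that $\mu$ maximizes entropy.

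Third, unlike \eqref{eqn:SSSZ}, inequality \eqref{eqn:DK} does not extend to arbitrary non-uniform fugacities. Take $b=3$, give each leaf fugacity $1$, and let the fugacity of the centre tend to infinity. The occupancy tends to $1$, whereas $\sum_v\lambda_v/(1+(d_v+1)\lambda_v)$ tends to $5/4$.

For triangle-free graphs, the bound of Theorem \ref{thm:triangle} contains the factor $\theta/\ell$, which tends to $0$ as $\lambda\to\infty$. We do not know how to exploit large fugacities. A constant-factor gain there would improve Shearer's theorem, and hence the upper bound on the Ramsey number $R(3,k)$ that follows from it.

\section{Missing Proofs}

It remains to prove the two entropy estimates of Section \ref{sec:potential} and the two admissibility lemmas.

\subsection{Details about Thinning}\label{sec:thinning}

For $k\in(0,1]^V$, let $\nu_k$ be obtained from $\mu$ by independently keeping each particle at $v$ with probability $k_v$. The density of $v$ under $\nu_k$ is $k_vz_v$. Summing over the vector $\sigma'$ of deleted particles gives
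\begin{equation}\label{eqn:explicit}
 \nu_k(\sigma)=w(\sigma)\,\frac{Z_\sigma(k)}{Z}\prod_uk_u^{\sigma_u},
 \qquad
 Z_\sigma(k):=\sum_{\sigma':\,\sigma+\sigma'\in\Omega}w(\sigma')\prod_u(1-k_u)^{\sigma'_u}.
\end{equation}
The function $Z_\sigma$ is smooth, takes values in $[1,Z]$, and depends only on the support of $\sigma$. In particular $\nu_k$ has full support, and
\[
 \Ent(\nu_k)=-\sum_vk_vz_v\log k_v-\E_{\nu_k}\log\frac{Z_\sigma(k)}{Z}
\]
is finite. As $k\to0$, the measure $\nu_k$ concentrates on $\sigma=0$ and $Z_0(k)\to Z$. Hence $\Ent(\nu_k)\to0$.

We first bound the probability of being free in terms of the effective degree.

\begin{lemma}\label{lem:free}
Let $0<t\le1$, and suppose that $k_u\ge t$ for all $u$. Then for every $v$,
\[
 \nu_k(v\text{ is free})\le q\bigl(t\,z_v\,\delta(z_v)\bigr).
\]
In case (G), the inequality is strict if $t<1$ and $N(v)$ is not a clique.
\end{lemma}

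\begin{proof}
Each particle is deleted with probability at most $1-t$.

In case (G), the vertex $v$ is free after thinning exactly when all $K_v$ particles on $N[v]$ are deleted. By \eqref{eqn:range}, $\Pr(K_v\ge1)=1-z_v/\lambda=z_v\delta(z_v)$. Hence
\[
 \nu_k(v\text{ is free})\le\E(1-t)^{K_v}\le1-t\Pr(K_v\ge1)=1-tz_v\delta(z_v).
\]
If $N(v)$ is not a clique, then $\Pr(K_v\ge2)>0$, so the second inequality is strict for $t<1$.

In case (T), the number of particles on $N(v)$ is conditionally Poisson with mean $\ell Y_v$. By concavity of $x^t$ and \eqref{eqn:Y},
\[
 \nu_k(v\text{ is free})\le\E e^{-t\ell Y_v}\le\bigl(\E e^{-\ell Y_v}\bigr)^t=(z_v/\ell)^t=e^{-tz_v\delta(z_v)}.\qedhere
\]
\end{proof}

Next we relate this probability to the entropy.

\begin{lemma}\label{lem:derivative}
The function $k\mapsto\Ent(\nu_k)$ is continuously differentiable on $(0,1]^V$, and
\[
 \frac{\partial\Ent(\nu_k)}{\partial k_v}\le z_v\log\frac{\kappa\,\nu_k(v\text{ is free})}{k_vz_v}.
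\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_k$, extended by zero outside $\Omega$, and let $\psi=\log(w/\nu)$ on $\Omega$. Put $|\sigma|=\sum_u\sigma_u$. By \eqref{eqn:explicit}, $\nu(\sigma)\le w(\sigma)$. Moreover, $\psi(\sigma)$ and its first derivatives in $k$ are $O(1+|\sigma|)$, locally uniformly in $k$. Since $\sum_\sigma(1+|\sigma|)^2w(\sigma)<\infty$, we may differentiate term by term and rearrange the sums below.

The probability generating function of $\nu$ is that of $\mu$ with each variable $s_u$ replaced by $1-k_u+k_us_u$. On this function, $k_v\,\partial/\partial k_v$ acts as $(s_v-1)\,\partial/\partial s_v$. Comparing coefficients gives
\[
 k_v\frac{\partial\nu(\sigma)}{\partial k_v}=\sigma_v\nu(\sigma)-a(\sigma),
 \qquad a(\sigma):=(\sigma_v+1)\,\nu(\sigma+e_v).
\]
We have $a(\sigma)>0$ exactly when $v$ is free in $\sigma$, and $\sum_\sigma a(\sigma)=k_vz_v$. The total mass of $\nu$ is constant, so
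\begin{align*}
 k_v\frac{\partial\Ent(\nu)}{\partial k_v}
 &=\sum_{\sigma:\,v\text{ free}}a(\sigma)\bigl(\psi(\sigma+e_v)-\psi(\sigma)\bigr)\\
 &=\sum_{\sigma:\,v\text{ free}}a(\sigma)\log\frac{\kappa\,\nu(\sigma)}{a(\sigma)}
 \le k_vz_v\log\frac{\kappa\,\nu(v\text{ is free})}{k_vz_v}.
\end{align*}
The second equality uses $w(\sigma+e_v)/w(\sigma)=\kappa/(\sigma_v+1)$, and the inequality is Jensen's.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thinning}]
Let $k_v^*=\min\{1,\tau/z_v\}$, so that $\mu_\tau=\nu_{k^*}$. This measure has full support by \eqref{eqn:explicit}.

We restore the deleted particles on a common clock. For $t\in[\min_uk_u^*,1]$, put $k_v(t)=\max\{t,k_v^*\}$. The measures $\nu_{k(t)}$ run from $\mu_\tau$ to $\mu$. Apart from finitely many times $t$, the coordinates that move are those with $k_v^*<t$. These coordinates equal $t$, and all coordinates are at least $t$. Lemmas \ref{lem:free} and \ref{lem:derivative} therefore give
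\[
 \frac{\mathrm d}{\mathrm dt}\Ent(\nu_{k(t)})
 \le\sum_{v:\,k_v^*<t}z_v\log\frac{\kappa\,q(tz_v\delta(z_v))}{tz_v}
 =\sum_{v:\,k_v^*<t}z_v\,g(tz_v,z_v).
\]
Integrate over $t$, and substitute $s=tz_v$ in the term of $v$. Since $k_v^*z_v=\min\{\tau,z_v\}$, that term contributes exactly $\Phi_\tau(z_v)$.

In case (G), suppose that $z_v>\tau$ and $N(v)$ is not a clique. Then Lemma \ref{lem:free} is strict at $v$ on the nonempty interval $k_v^*<t<1$, so the integrated inequality is strict.
\end{proof}

\subsection{Details about Growth}\label{sec:growth}

To prove Lemma \ref{lem:growth}, we raise the densities of $\nu$ in small steps and keep track of the entropy gained.

Consider first a single uncovered vertex. Among laws of its particle number with mean $m$, the entropy is largest for the Bernoulli law in case (G), which is the only choice, and for the Poisson law in case (T). The maximum is
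\[
 \eta(m)=
 \begin{cases}
 m\log(\lambda/m)-(1-m)\log(1-m)&\text{in case (G)},\\
 m+m\log(\ell/m)&\text{in case (T)}.
 \end{cases}
\]
Indeed, in case (T) any other law with mean $m$ falls short of $\eta(m)$ by its divergence from the Poisson law. In both cases $\eta$ is concave.

Now let $\nu$ have full support, finite entropy, and finite densities $\zeta_u$. Let $A$ be an independent set, and put $b_u=\nu(u\text{ is uncovered})>0$. Whether $u\in A$ is uncovered depends only on the configuration outside $A$. Choose targets $\zeta'_u>0$ for $u\in A$, with $\zeta'_u<b_u$ in case (G).

To \emph{resample $A$ with targets $\zeta'$}, draw the configuration outside $A$ from its marginal law $\bar\nu$. Then give each uncovered $u\in A$ an independent number of particles with mean $\zeta'_u/b_u$, Bernoulli in case (G) and Poisson in case (T). Covered vertices of $A$ receive no particles. The resulting law $\nu'$ has full support on $\Omega$. Its densities are $\zeta'_u$ on $A$ and are unchanged elsewhere.

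Let $\Ent(\bar\nu)$ denote entropy with respect to the weights on $G-A$. The chain rule gives
\[
 \Ent(\nu')=\Ent(\bar\nu)+\sum_{u\in A}b_u\,\eta(\zeta'_u/b_u).
\]
For $\nu$ itself, the chain rule, subadditivity of entropy and concavity of $\eta$ give
\[
 \Ent(\nu)\le\Ent(\bar\nu)+\sum_{u\in A}b_u\,\eta(\zeta_u/b_u).
\]
The quantity $\Ent(\bar\nu)$ is finite: it is at most the logarithm of the partition function of $G-A$, and the last inequality bounds it from below. Subtracting,
\begin{equation}\label{eqn:resample}
 \Ent(\nu')-\Ent(\nu)\ge\sum_{u\in A}\int_{\zeta_u}^{\zeta'_u}\eta'(s/b_u)\dd s.
\end{equation}

\begin{lemma}\label{lem:step}
Let $\nu$ have full support, finite entropy, and densities $\zeta$. Let $v\in V$, $\varepsilon>0$ and $t\le y_v$. Suppose that $\zeta_u\le t$ for all $u$, and that $\zeta_v+\varepsilon\le t$. Then there is a distribution $\nu'$ with full support and densities $\zeta+\varepsilon e_v$ such that
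\[
 \Ent(\nu')\ge\Ent(\nu)+\varepsilon\,g(t,y_v).
\]
\end{lemma}

\begin{proof}
Recall that $\delta(y_v)=D_v$, so $g(t,y_v)=\log(\kappa q(D_vt)/t)$.

In case (G), the union bound gives $b_v\ge1-d_vt$. For $0<s\le t$ we thus have
\[
 b_v-s\ge1-D_vt\ge1-D_vy_v=y_v/\lambda>0 .
\]
So we may resample $\{v\}$ with target $\zeta_v+\varepsilon$. The integrand in \eqref{eqn:resample} is $\log(\lambda(b_v-s)/s)\ge g(t,y_v)$, and the claim follows.

In case (T), first resample the independent set $N(v)$ with its current densities as targets. By \eqref{eqn:resample}, the entropy does not decrease. Under the new law, the probability that $v$ is uncovered is
\[
 b_v=\E\exp\Bigl(-\sum_{u\in N(v)}\frac{\zeta_u}{b_u}\ind_{u\text{ uncovered}}\Bigr)
 \ge\exp\Bigl(-\sum_{u\in N(v)}\zeta_u\Bigr)\ge e^{-d_vt},
\]
by Jensen's inequality. Now resample $\{v\}$ with target $\zeta_v+\varepsilon$. For $s\le t$, the integrand in \eqref{eqn:resample} is $\log(\ell b_v/s)\ge g(t,y_v)$.
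\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Fix $\varepsilon>0$ and let $t_j=\tau+j\varepsilon$. Start from $\nu$ and proceed in rounds $j=1,2,\dots$. In round $j$, apply Lemma \ref{lem:step} with $t=t_j$ once to each vertex $v$ with $y_v\ge t_j$.

By induction, all densities are at most $t_{j-1}$ when round $j$ begins. Each is raised at most once during the round, so the hypotheses of Lemma \ref{lem:step} hold at every application. The process ends after finitely many rounds, and the final distribution has entropy at most $\log Z$. Hence
\[
 \log Z-\Ent(\nu)\ge\sum_v\ \sum_{j\ge1:\,t_j\le y_v}\varepsilon\,g(t_j,y_v).
\]
As $\varepsilon\to0$, the inner Riemann sum converges to $\Phi_\tau(y_v)$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:powers-G} and Lemma \ref{lem:powers-T}}\label{sec:calculations}

\begin{proof}[Proof of Lemma \ref{lem:powers-G}]
Here $g(s,z)=\log(1+\lambda/s-\lambda/z)$. This is a convolution kernel in the variable $\lambda/s$, so we can find $P$ by a Laplace transform. For $\xi>0$, let
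\[
 J(\xi):=\int_0^\infty\frac{e^{-\xi u}}{1+u}\dd u=\xi\int_0^\infty e^{-\xi u}\log(1+u)\dd u ,
\]
where the second form follows by integrating by parts. The function $J$ is continuous and strictly decreasing, and it tends to infinity as $\xi\to0$. Also $J(\xi)\ge1/(1+\xi)$, because $1+u\le e^u$. Define
\[
 P(s):=\frac{s^{r-1}}{\Gamma(r)}\int_0^\infty\frac{e^{-t}\,t^r}{J(ts/\lambda)}\dd t .
\]
Since $r\ge1$, this function is strictly increasing. By dominated convergence, it is continuous and tends to $0$ as $s\to0$.

Put $c=\lambda/s$ and $a=\lambda/z$. The substitution $t=c\xi$ gives
\[
 P(\lambda/c)=\frac{\lambda^{r-1}c^2}{\Gamma(r)}\int_0^\infty\frac{e^{-c\xi}\,\xi^r}{J(\xi)}\dd\xi .
\]
Using $|\mathrm ds|=\lambda c^{-2}\dd c$ and Tonelli's theorem, we obtain
\begin{align*}
 \int_0^zP(s)g(s,z)\dd s
 &=\frac{\lambda^r}{\Gamma(r)}\int_0^\infty\frac{\xi^r}{J(\xi)}\int_a^\infty e^{-c\xi}\log(1+c-a)\dd c\dd\xi\\
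 &=\frac{\lambda^r}{\Gamma(r)}\int_0^\infty\xi^{r-1}e^{-a\xi}\dd\xi
 =\frac{\lambda^r}{a^r}=z^r.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:powers-T}]
Here $g(s,z)=L(s)-sL(z)/z$. Write $m(z)=1+L(z)$. On $(0,\ell]$ we have $m\ge1$ and $m'(z)=-1/z$, and $m(z)\to\infty$ as $z\to0$.

For continuous $P$, let $F(z)=\int_0^zP(s)g(s,z)\dd s$. Since $0\le g(s,z)\le L(s)$, we have $F(z)\to0$ as $z\to0$. Since $g(z,z)=0$ and $\partial g/\partial z=s\,m(z)/z^2$,
\begin{equation}\label{eqn:ode}
 F'(z)=\frac{m(z)}{z^2}\int_0^zs\,P(s)\dd s .
\end{equation}

First take
\[
 P(s)=rs^{r-1}\left(\frac{r+1}{m(s)}+\frac1{m(s)^2}\right).
\]
Differentiation confirms that $\int_0^zsP(s)\dd s=rz^{r+1}/m(z)$. By \eqref{eqn:ode}, $F'(z)=rz^{r-1}$, so $F(z)=z^r$.

Next take
\[
 P(s)=\frac2{m(s)^2}+\frac4{m(s)^3}+\frac3{m(s)^4}.
\]
Now $\int_0^zsP(s)\dd s=z^2\bigl(m(z)^{-2}+m(z)^{-3}\bigr)$. By \eqref{eqn:ode}, $F'(z)=m(z)^{-1}+m(z)^{-2}$, so $F(z)=z/m(z)$.

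Both choices of $P$ are continuous and strictly increasing on $(0,\ell]$, and both tend to $0$ at $0$. Hence both functions are admissible.
\end{proof}

\end{document}
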